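\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\TM}{\mathrm{TM}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\veto}{\mathsf{veto}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\hub}{\mathsf{hub}}
\renewcommand{\labelitemi}{--}

\begin{document}

\title{Forbidden Induced Subgraphs for Shrub-Depth\\ Are Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\TM_m(d)$ be the class of graphs that have a tree-model with
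$m$ colors and depth $d$. These classes define shrub-depth. Each of them has a
finite set of forbidden induced subgraphs, as follows from
well-quasi-ordering or from the \L o\'s-Tarski Theorem. Neither argument
bounds the size of the forbidden graphs, and the known explicit bounds are
towers of exponentials. We determine this size, and the complexity of
computing tree-models, up to a constant factor in the top exponent.
\begin{itemize}
\item The largest minimal forbidden induced subgraph for $\TM_k(k)$ has
$2^{2^{\Theta(k)}}$ vertices. For $\TM_m(d)$ with fixed $d\ge5$ the number of
vertices lies between $2^{\Omega(m^{d-4})}$ and $2^{O(m^{d+2})}$.
\item Given a graph with $n$ vertices, a tree-model with $k$ colors and depth
$k$ can be computed, if there is one, in time $2^{2^{O(k)}}\cdot n^{O(1)}$.
Under the Exponential Time Hypothesis the double exponential is necessary.
\end{itemize}
\end{abstract}

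\section{Introduction}

Graphs with a small vertex cover, graphs of bounded tree-depth~\cite{ding}, and
graphs of bounded shrub-depth~\cite{grow,shrub} are three standard examples of
classes with finitely many minimal forbidden induced subgraphs. Chen and
Flum~\cite{cf20,cf} observed that such finiteness results can be derived from
the \L o\'s-Tarski Theorem. In~\cite{cf} they also showed that this method has
no quantitative content in general: the size of the forbidden graphs is not
bounded by any computable function of the length of a first-order definition of
the class. So the size has to be determined class by class.

For vertex cover the size is linear in the parameter. For tree-depth at most
$d$, Dvo\v r\'ak, Giannopoulou, and Thilikos~\cite{dgt} proved the lower bound
$2^d$ and a doubly exponential upper bound, which was improved to $d^{O(d)}$
in~\cite{dyn}. Much less is known for shrub-depth, the analogue of tree-depth
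for dense graphs.

A \emph{tree-model} of a graph $G$ is a rooted tree whose leaves are the
vertices of $G$, all at the same distance from the root. The leaves are colored,
and the adjacency of two vertices depends only on their colors and on their
distance in the tree. Let $\TM_m(d)$ be the class of graphs that have a
tree-model with $m$ colors and depth $d$. A class has shrub-depth at most $d$
if it is contained in $\TM_m(d)$ for some $m$. We set
\[
f(m,d):=\text{the largest order of a minimal forbidden induced subgraph for $\TM_m(d)$.}
\]
By \cite[Section~2]{cf}, $f(m,d)$ is also the least number of quantifiers in a
prenex universal sentence that defines $\TM_m(d)$ among the finite graphs.

Gajarsk\'y and Kreutzer~\cite{gk} gave a direct fixed-parameter algorithm for
computing tree-models and a computable bound on $f$. Their method, like the
related ones in~\cite{gh,san}, discards subtrees whose isomorphism type occurs
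often. This costs one exponential for each level of the tree. To our knowledge
no elementary upper bound on $f$ was known. In the other direction, paths show
that $f(m,d)\ge 2^{\Omega(m)}$ for $d\ge2m+1$~\cite{shrub}. Our first result
removes the tower.

\begin{theo}\label{thm:upper}
For all $m,d\ge1$ we have $f(m,d)\le 2^{\,6m^2d^2(1+3m/d)^d}$.
\end{theo}

In view of the bound for tree-depth one might expect that one of the two
remaining exponentials can be removed too. This is not the case.

\begin{theo}\label{thm:lower}
Let $r\ge2$ and $p\ge1$. If $m\ge 3rp+8$ and $d\ge p+4$, then
$f(m,d)\ge 2^{r^p}$.
\end{theo}

The two bounds match in the following sense.

\begin{cor}\label{cor:tight}
\begin{enumerate}
\item[(a)] For $k\ge14$ we have
$2^{2^{k/6-3}}\le f(k,k)\le 2^{6k^4\,4^k}$. Hence
$f(k,k)=2^{2^{\Theta(k)}}$.
\item[(b)] For every fixed $d\ge5$ we have
$2^{\Omega(m^{d-4})}\le f(m,d)\le 2^{O(m^{d+2})}$.
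\item[(c)] Let $m\ge14$ and $5\le d\le m$, and set $B:=(1+m/d)^d$. Then
$2^{B^{1/28}}\le f(m,d)\le 2^{B^8}$.
\end{enumerate}
\end{cor}

The same arguments settle the complexity of finding tree-models.

\begin{theo}\label{thm:alg}
There is an algorithm that, given $m,d\ge1$ and a graph $G$ with $n$ vertices,
computes a tree-model of $G$ with $m$ colors and depth $d$ or reports that
there is none. It runs in time
\[
2^{O(m^2d^2(1+3m/d)^d)}\cdot n^{O(1)}.
\]
\end{theo}

\begin{theo}\label{thm:eth}
Assume the Exponential Time Hypothesis. Then membership in $\TM_k(k)$ cannot be
decided in time $2^{2^{o(k)}}\cdot n^{O(1)}$. Furthermore, for no fixed $d\ge6$
can membership in $\TM_m(d)$ be decided in time
$2^{o(m^{d-4})}\cdot n^{O(1)}$.
\end{theo}

\paragraph{Our technical contributions.}
To replace a set $X$ of vertices by a smaller one, we have to know how $X$ is
interleaved with the remaining vertices in an unknown tree-model. A naive
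description of this interleaving has the size of a tower. We show that if the
cut at $X$ has small rank, then in a normalized tree-model only few nodes have
both a vertex of $X$ and another vertex below them
(Proposition~\ref{pro:mixed}). The reason is that splitting into $s$ such nodes
uses up $s-1$ dimensions of a vector space. Thus the interleaving has a
description of singly exponential size, which we call a \emph{sketch}.

For the lower bounds the difficulty is that a tree-model may use its colors and
levels in any way it likes. We construct a graph that forces a prescribed use
(Proposition~\ref{pro:frame}). Then the nodes of a tree-model can serve as the
addresses of exponentially many propositional variables.

\paragraph{Related research.}
M\"ahlmann~\cite{mae} lists the induced subgraphs that are unavoidable in
classes of \emph{unbounded} shrub-depth. This is a different question from the
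exact characterization of a given $\TM_m(d)$. Several of our tools are standard.
Bounding obstructions by the length of a monotone chain of sets of partial
solutions goes back to work on forbidden minors, see~\cite{lag}. Our algorithm
uses iterative compression~\cite{rsv}. Connectivity normal forms for tree-models
similar to Lemma~\ref{lem:conn} occur in~\cite{shrub,gk}. Addressing variables
by short words is the usual source of doubly exponential lower bounds, see for
example~\cite{mm}.

\paragraph{Organization of this paper.}
Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:idea} we
prove the bound on the interleaving. Sketches are introduced in
Section~\ref{sec:sketch}, where we derive Theorem~\ref{thm:upper}, and
Section~\ref{sec:alg} turns them into an algorithm. In Section~\ref{sec:frame}
we show how to prescribe the use of colors and levels. The lower bounds follow
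in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

We write $[n]$ for $\{1,\ldots,n\}$ and $\F$ for the field with two elements.

\paragraph{Graphs.}
All graphs are finite, undirected, and without loops. For distinct vertices
$u,v$ of $G$ we let $G(u,v)\in\F$ be $1$ if they are adjacent and $0$
otherwise. The subgraph induced on $X$ is $G[X]$. For a class closed under
induced subgraphs, a \emph{minimal forbidden induced subgraph} is a graph
outside the class all of whose proper induced subgraphs are in the class. The
\emph{cut-rank} of $X\subseteq V(G)$ is the rank over $\F$ of the matrix
$(G(u,w))_{u\in X,\,w\in V(G)\setminus X}$.

\paragraph{Tree-models.}
A \emph{$d$-tree} is a rooted tree of height at most $d$. Its root has
\emph{level} $d$, and the children of a node of level $\ell$ have level
$\ell-1$. Every node is an ancestor of itself, and $u\wedge v$ is the lowest
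common ancestor of $u$ and $v$. By $\lev(u,v)$ we denote the level of
$u\wedge v$. We often use that $\lev(u',w)\le\max\{\lev(u,u'),\lev(u,w)\}$ and
that
\begin{equation}\label{eq:ultra}
\text{if $\lev(u,u')<\lev(u,w)$, then $\lev(u',w)=\lev(u,w)$.}
\end{equation}
An \emph{upper part} of a $d$-tree is a subtree that contains the root.

Let $C$ be a set of $m$ colors; unless stated otherwise, $C=[m]$. A
\emph{signature} is a map $S:C\times C\times[d]\to\F$ that is symmetric in the
first two arguments. A \emph{tree-model} of $G$ is a triple $(T,c,S)$, where $T$
is a $d$-tree whose nodes of level $0$ are the vertices of $G$, where
$c:V(G)\to C$, and where $S$ is a signature such that
\[
G(u,v)=S\big(c(u),c(v),\lev(u,v)\big)\qquad\text{for all distinct $u,v\in V(G)$.}
\]
For a node $z$ let $V_z$ be the set of vertices of $G$ below or equal to $z$. It
is convenient to allow \emph{empty} nodes, i.e., nodes with $V_z=\emptyset$.
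Deleting them gives a tree-model in the sense of~\cite{shrub}, so we get the
usual class $\TM_m(d)$. It is closed under induced subgraphs, as we may delete
nodes of level $0$.

\section{The basic idea underlying the upper bounds}\label{sec:idea}

In this section we show that a cut of small rank splits only few subtrees of a
suitably normalized tree-model.

Let $(T,c,S)$ be a tree-model of $G$ and let $z$ be a node of level $\ell\ge1$.
We define a graph $G_z$ with vertex set $V_z$ by
\[
G_z(u,v):=G(u,v)+S(c(u),c(v),\ell).
\]
No edge of $G_z$ joins vertices below distinct children of $z$. We call the
tree-model \emph{connected} if it has no empty nodes and for every node $z$ and
every child $y$ of $z$ the graph $G_z[V_y]$ is connected.

\begin{lem}\label{lem:conn}
Every nonempty graph with a tree-model has a connected tree-model with the same
signature.
\end{lem}

\begin{proof}
A tree-model of $G$ without empty nodes has at most $(d+1)\cdot|V(G)|$ nodes.
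Among those with the given signature choose one with the largest number of
nodes. Assume that $y$ is a child of $z$ and that $V_y$ is the disjoint union of
nonempty sets $U$ and $U'$ with no edge of $G_z$ between them. We replace the
subtree at $y$ by two copies, one restricted to $U$ and one to $U'$, and delete
empty nodes. The value $\lev(u,u')$ changes only for $u\in U$ and $u'\in U'$,
and it becomes the level of $z$. As $G_z(u,u')=0$, we still have a tree-model of
$G$. It has more nodes, a contradiction.
\end{proof}

For $X\subseteq V(G)$ we say that a node $z$ is \emph{$X$-mixed} if $V_z$ meets
both $X$ and $V(G)\setminus X$. Ancestors of $X$-mixed nodes are $X$-mixed, and
no node of level $0$ is.

\begin{prop}\label{pro:mixed}
Let $(T,c,S)$ be a connected tree-model of $G$ with $m$ colors and depth $d$,
and let $X\subseteq V(G)$ have cut-rank at most $\rho$. Then every level
contains at most $\big(1+(\rho+m)/d\big)^d$ nodes that are $X$-mixed.
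\end{prop}

\begin{proof}
Let $Y:=V(G)\setminus X$. To $u\in X$ we assign the vector
\[
a(u):=\big((G(u,w))_{w\in Y},\ e_{c(u)}\big)\in\F^Y\times\F^m,
\]
where $e_i$ is the $i$th unit vector. For a node $z$ let $A_z$ be the span of
the $a(u)$ with $u\in X\cap V_z$. Then $\dim A_z\le\rho+m$ for every $z$.

Let $z$ be a node of level $\ell$ whose $X$-mixed children are $y_1,\ldots,y_s$.
We claim that
\begin{equation}\label{eq:dim}
\dim A_{y_j}\le\dim A_z-(s-1)\qquad\text{for all $j\in[s]$.}
\end{equation}
As $G_z[V_{y_i}]$ is connected, it has an edge $u_iw_i$ with $u_i\in X$ and
$w_i\in Y$. Define a linear form $\varphi_i$ on $\F^Y\times\F^m$ by
\[
\varphi_i(x,x'):=x_{w_i}+\sum_{t\in[m]}x'_t\cdot S(t,c(w_i),\ell).
\]
Then $\varphi_i(a(u))=G_z(u,w_i)$ for all $u\in X\cap V_z$. Hence
$\varphi_i(a(u_i))=1$, whereas $\varphi_i$ vanishes on $A_{y_j}$ for all
$j\ne i$. Now fix $j$ and assume that $\sum_{i\ne j}\gamma_i\,a(u_i)\in A_{y_j}$.
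Applying $\varphi_i$ we get $\gamma_i=0$ for every $i\ne j$. So the $s-1$
vectors $a(u_i)\in A_z$ with $i\ne j$ are linearly independent modulo $A_{y_j}$.
This proves~\eqref{eq:dim}.

Let $\beta(t,h)$ be the largest product $s_1\cdots s_h$ of positive integers
with $\sum_i(s_i-1)\le t$. We have $s\cdot\beta(t-s+1,h-1)\le\beta(t,h)$ for
$1\le s\le t+1$. Thus \eqref{eq:dim} and induction on $h$ show that a node $z$
with $\dim A_z\le t$ has at most $\beta(t,h)$ descendants $h$ levels below it
that are $X$-mixed. We apply this to the root. By the inequality of the
arithmetic and geometric means,
$\beta(\rho+m,h)\le\beta(\rho+m,d)\le(1+(\rho+m)/d)^d$ for $h\le d$.
\end{proof}

\section{The general machinery: sketches}\label{sec:sketch}

We now record the way in which a set of vertices takes part in a tree-model, and
we derive Theorem~\ref{thm:upper}. In this and the next section we fix $m,d\ge1$
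and set
\[
b:=(1+3m/d)^d\qquad\text{and}\qquad\mu:=d\cdot\lfloor b\rfloor .
\]
Our graphs $G$ come with a \emph{labeling} $\alpha:V(G)\to[2m]$, which is
inherited by induced subgraphs. Tree-models need not respect the labeling in any
way. A set $X\subseteq V(G)$ is \emph{uniform} if any two vertices of $X$ with
the same label have the same neighbors outside $X$. A uniform set has cut-rank
at most $2m$.

\begin{defn}
\begin{enumerate}
\item[(a)] A \emph{sketch} is a triple $(S,K,\Pi)$, where $S$ is a signature,
$K$ is a $d$-tree with at most $\mu$ nodes, none of level $0$, and $\Pi$ assigns
to every node $z$ of $K$ a set $\Pi(z)\subseteq[2m]\times[m]$. We identify
isomorphic sketches.
\item[(b)] Let $(T,c,S)$ be a tree-model of a labeled graph and let $K$ be an
upper part of $T$. The \emph{type} of a vertex $u$ is $(\alpha(u),c(u))$, and
its \emph{$K$-base} is its lowest ancestor in $K$. The tree-model
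\emph{witnesses} the sketch $(S,K,\Pi)$ if every vertex with $K$-base $z$ has
its type in $\Pi(z)$.
\item[(c)] For $X\subseteq V(G)$ let $\Sk(X)$ be the set of sketches witnessed
by some tree-model of $G[X]$.
\end{enumerate}
\end{defn}

Clearly, $X'\subseteq X$ implies $\Sk(X)\subseteq\Sk(X')$. There are at most
$2^{m^2d}$ signatures and at most $4^\mu$ rooted trees with at most $\mu$ nodes.
As $d\le\mu$, the number $N$ of sketches satisfies
\begin{equation}\label{eq:N}
N\le 2^{m^2d}\cdot4^\mu\cdot2^{2m^2\mu}\le2^{5m^2\mu}.
\end{equation}

Let $M=(T,c,S)$ be a connected tree-model of $G$ and let $X$ be uniform. Let
$K_X$ be the upper part of $T$ that consists of the root and the $X$-mixed
nodes. By Proposition~\ref{pro:mixed} it has at most $\mu$ nodes. Let $\Pi_X(z)$
be the set of types of those vertices of $X$ whose $K_X$-base is $z$. Then
\[
\sk_M(X):=(S,K_X,\Pi_X)
\]
is a sketch. Deleting the vertices outside $X$ from $M$ shows that
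$\sk_M(X)\in\Sk(X)$. For $u\in X$ and $w\in V(G)\setminus X$ the node
$u\wedge w$ is $X$-mixed, and therefore
\begin{equation}\label{eq:base}
u\wedge w=z\wedge w,\qquad\text{where $z$ is the $K_X$-base of $u$.}
\end{equation}

The next lemma says that a uniform set matters only through its sketches.

\begin{lem}\label{lem:replace}
Let $X\subsetneq V(G)$ be uniform, $Y:=V(G)\setminus X$, and $X'\subseteq X$.
If $\Sk(X')=\Sk(X)$ and $G[X'\cup Y]\in\TM_m(d)$, then $G\in\TM_m(d)$.
\end{lem}

\begin{proof}
Let $M$ be a connected tree-model of $G[X'\cup Y]$. The set $X'$ is uniform in
this graph; let $(S,K,\Pi):=\sk_M(X')$. By assumption some tree-model $M_X$ of
$G[X]$ witnesses $(S,K,\Pi)$. Let $M_Y$ be obtained from $M$ by deleting the
vertices of $X'$. Both $M_X$ and $M_Y$ have signature $S$ and upper part $K$. We
glue them along $K$, keeping all other nodes distinct, and show that the result
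is a tree-model of $G$.

Pairs inside $X$ and pairs inside $Y$ keep their colors and levels. So let
$u\in X$ and $w\in Y$, and let $z$ be the $K$-base of $u$ in $M_X$. In the glued
tree $u\wedge w=z\wedge w$. The type of $u$ lies in $\Pi(z)$. Hence in $M$ there
is a vertex $u'\in X'$ with the same type and with $K$-base $z$.
By~\eqref{eq:base} we have $u'\wedge w=z\wedge w$ in $M$. Since $u$ and $u'$
have the same color, the glued model assigns to the pair $u,w$ the value
$G(u',w)$. Since they have the same label and $X$ is uniform, this is $G(u,w)$.
\end{proof}

Uniform sets are supplied by tree-models of slightly smaller graphs. Let
$v_0\in V(G)$ and let $(T_0,c_0,S_0)$ be a tree-model of $G-v_0$ without empty
nodes. We label $u\ne v_0$ by the pair $(c_0(u),G(u,v_0))$, coded as an element
of $[2m]$, and we label $v_0$ arbitrarily. For a node $x$ of $T_0$ with children
$y_1,\ldots,y_s$ we set
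\begin{equation}\label{eq:Xi}
X_{x,i}:=V_{y_1}\cup\cdots\cup V_{y_i}\qquad(0\le i\le s).
\end{equation}
These sets are uniform. In fact, for a vertex $w\ne v_0$ outside $X_{x,i}$ the
node $u\wedge w$ is the same for all $u\in X_{x,i}$, so $G(u,w)$ depends only on
$c_0(u)$. And $G(u,v_0)$ is part of the label of $u$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ be a minimal forbidden induced subgraph for $\TM_m(d)$. It has at least
two vertices. Choose $v_0$, a tree-model of $G-v_0$, and a labeling as just
described. Let $x$ be a node of $T_0$ with $s$ children. Then
\[
\Sk(X_{x,0})\supseteq\Sk(X_{x,1})\supseteq\cdots\supseteq\Sk(X_{x,s}).
\]
Assume that $\Sk(X_{x,i-1})=\Sk(X_{x,i})$. By minimality
$G-V_{y_i}\in\TM_m(d)$, and Lemma~\ref{lem:replace} yields $G\in\TM_m(d)$, a
contradiction. So all inclusions are strict and $s\le N$. By~\eqref{eq:N},
\[
|V(G)|\le N^d+1\le2^{5m^2d^2b}+1\le2^{6m^2d^2b}.\qedhere
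\]
\end{proof}

\begin{rem}\label{rem:sc}
The graphs of \emph{SC-depth} at most $d$~\cite{grow} are those with a
tree-model of depth $d$ whose colors are the vectors of $\F^d$ and whose
signature is $S(i,j,\ell)=\sum_{t\ge\ell}i_tj_t$. The argument above applies to
this class, since all steps preserve the signature. As $S$ is linear in $i$, in
the proof of Proposition~\ref{pro:mixed} we can replace $e_{c(u)}$ by the vector
$c(u)$ itself. For the same reason the sets~\eqref{eq:Xi} have cut-rank at most
$d+1$. So there are at most $\beta(2d+1,d)\le2^{2d+1}$ mixed nodes on each
level, and there are $2^{2d+1}$ types. Hence the minimal forbidden induced
subgraphs for SC-depth at most $d$ have at most $2^{2^{O(d)}}$ vertices.
\end{rem}

\section{Computing tree-models}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We first show that witnesses for
two disjoint sets can be combined to a witness for their union.

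\begin{lem}\label{lem:glue}
Let $M$ be a connected tree-model of $G$. Let $X_1$ and $X_2$ be disjoint
uniform sets such that $X:=X_1\cup X_2$ is uniform, and set $K_i:=K_{X_i}$. For
$i=1,2$ let $M_i$ be any tree-model of $G[X_i]$ that witnesses $\sk_M(X_i)$. Let
$M^*$ be obtained by gluing $M_1$ and $M_2$ along $K_1\cap K_2$. Then $M^*$ is a
tree-model of $G[X]$ that witnesses $\sk_M(X)$.
\end{lem}

\begin{proof}
The tree $K_1\cup K_2$ is an upper part of both $M$ and $M^*$. It contains
$K_X$, as every $X$-mixed node is $X_1$-mixed or $X_2$-mixed. For $u\in X_i$ let
$z(u)$ be its $K_i$-base in $M_i$. By the definition of $\sk_M(X_i)$ there is a
vertex $u'\in X_i$ that has in $M$ the $K_i$-base $z(u)$ and the type that $u$
has in $M_i$.

Let $u\in X_1$ and $w\in X_2$. All common ancestors of $u$ and $w$ in $M^*$ lie
in $K_1\cap K_2$. So do all common ancestors of $u'$ and $w'$ in $M$, since they
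are both $X_1$-mixed and $X_2$-mixed. In both cases the lowest common ancestor
is therefore $z(u)\wedge z(w)$. Thus $M^*$ assigns to the pair $u,w$ the value
$G(u',w')$. By the uniformity of $X_1$ and of $X_2$ we have
$G(u',w')=G(u,w')=G(u,w)$. Hence $M^*$ is a tree-model of $G[X]$.

Finally, let $u\in X_i$. Its ancestors in $M^*$ that lie in $K_X$ belong to
$K_i$, because $M_i$ contains no other node of $K_1\cup K_2$. The ancestors of
$u'$ in $M$ that lie in $K_X$ belong to $K_i$ too, because each of them is the
root or is $X_i$-mixed. So the $K_X$-base of $u$ in $M^*$ and that of $u'$ in
$M$ are both equal to the lowest ancestor $z$ of $z(u)$ in $K_X$. Consequently,
the type of $u$ lies in $\Pi_X(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We insert the vertices one at a time and stop as soon as an induced subgraph has
no tree-model. So we may assume that a tree-model of $G-v_0$ is given for some
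vertex $v_0$. We label $G$ as in Section~\ref{sec:sketch}. Consider the family
that consists of all singletons, the nonempty sets~\eqref{eq:Xi}, and $V(G)$. It
has $O(n)$ members and all of them are uniform. Each member with more than one
element is the disjoint union of two smaller members.

For every member $X$, in order of increasing size, we compute a table. It
consists of sketches, each with one tree-model of $G[X]$ that witnesses it. We
delete empty nodes outside the tree of the sketch, so a stored model has at most
$\mu+(d+1)n$ nodes.

For a singleton we store all sketches in $\Sk(X)$, which we find by exhaustive
search. Now let $X$ be the disjoint union of the members $X_1$ and $X_2$. We go
through all pairs of entries $(S,K_1,\Pi_1)$ and $(S,K_2,\Pi_2)$ in their tables
that have the same signature, and through all isomorphisms between an upper part
of $K_1$ and an upper part of $K_2$. We glue the two stored models along this
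isomorphism and test whether the result is a tree-model of $G[X]$. If so, we
enter it for every sketch $(S,K,\Pi)$ that it witnesses with
$K\subseteq K_1\cup K_2$, unless that sketch has an entry already.

Every stored model is a tree-model of the corresponding graph. Conversely,
assume that $G\in\TM_m(d)$ and fix a connected tree-model $M$ of $G$. By
Lemma~\ref{lem:glue} and induction, the table of every member $X$ contains
$\sk_M(X)$. Hence $G\in\TM_m(d)$ if and only if the table of $V(G)$ is nonempty,
and then it provides a tree-model.

For each union there are at most $N^2$ pairs of entries, $(\mu+1)^\mu$
isomorphisms, $2^{2\mu}$ choices of $K$, and $2^{2m^2\mu}$ choices of $\Pi$. As
$b\le e^{3m}$, we have $\log\mu=O(m+\log d)$. So the running time is
$2^{O(\mu(m^2+\log\mu))}\cdot n^{O(1)}\le2^{O(m^2d^2b)}\cdot n^{O(1)}$.
\end{proof}

\section{Prescribing the signature}\label{sec:frame}

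We turn to the lower bounds. In this section we reduce to $\TM_m(d)$ a more
flexible problem, in which the signature is fixed and every vertex has a list of
admissible colors.

\begin{defn}\label{def:scheme}
Let $d\ge2$. A \emph{scheme} consists of a partition of the color set $[m-1]$
into at least two \emph{sorts} and of a signature $R$ on $[m-1]$ of depth $d$
such that
\begin{enumerate}
\item[(i)] $R(i,j,d)=0$ for all colors $i,j$;
\item[(ii)] for distinct colors $i,i'$ of the same sort the maps
$R(i,\cdot,\cdot)$ and $R(i',\cdot,\cdot)$ are distinct.
\end{enumerate}
A \emph{sorted graph} is a graph $H$ in which every vertex is assigned a sort. A
\emph{sorted model} of $H$ is a tree-model with signature $R$ in which the color
of every vertex belongs to its sort.
\end{defn}

\begin{prop}\label{pro:frame}
For every scheme and every sorted graph $H$ there is a graph $G$ with vertex set
$V(H)\mathbin{\dot\cup}F$ such that for all $U\subseteq V(H)$,
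\[
G[U\cup F]\in\TM_m(d)\iff\text{$H[U]$ has a sorted model.}
\]
Moreover, $|F|=2^{O(dm\log m)}$, and $G$ can be constructed in time polynomial
in its size.
\end{prop}

\begin{proof}
For colors or vertices $i,j$ let $[i\sim j]$ be $1$ if they have the same sort
and $0$ otherwise. We add a color $0$ and define a signature $S$ on
$\{0,\ldots,m-1\}$ by
\[
S(i,j,\ell):=R(i,j,\ell)+[i\sim j]\quad\text{for $i,j\ne0$},\qquad
S(0,j,\ell):=S(j,0,\ell):=\ell\bmod2\quad\text{for all $j$.}
\]
By (i), and since there are at least two sorts,
\begin{equation}\label{eq:rows}
S(i,\cdot,d)=S(i',\cdot,d)\iff\text{$i=i'=0$, or $i$ and $i'$ have the same sort.}
\end{equation}
Together with (ii) this shows that the $m$ maps $S(i,\cdot,\cdot)$ are pairwise
distinct.

Let $T$ be the $d$-tree in which every node of level at least $2$ has $2m^m+1$
children, and every node of level $1$ has $m+1$ children of each of the $m$
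colors. Let $F$ be the set of its nodes of level $0$ and $c$ their coloring. We
define $G$ as follows.
\begin{itemize}
\item $G[F]$ is the graph with the tree-model $(T,c,S)$.
\item For $u\in V(H)$ and $w\in F$ we set $G(u,w):=S(i,c(w),d)$, where $i$ is
any color in the sort of $u$. This is well defined by~\eqref{eq:rows}.
\item For distinct $u,v\in V(H)$ we set $G(u,v):=H(u,v)+[u\sim v]$.
\end{itemize}
If $H[U]$ has a sorted model, then identifying its root with the root of $T$
gives a tree-model of $G[U\cup F]$ with signature $S$.

Conversely, let $(T',c',S')$ be a tree-model of $G[U\cup F]$ with $m$ colors and
depth $d$. We write $\lev$ for levels in $T$ and $\lev'$ for levels in $T'$. We
show in four steps that a part of $T$ reappears in $T'$ and fixes the meaning of
all colors.

\medskip\noindent\emph{Step 1: a homogeneous subtree.}
For every node of $T$ of level $1$ and every color $i$, two of its $m+1$ children
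of color $i$ have the same color under $c'$. We keep two such children and call
their new color $\pi(i)$. This assigns to the node one of $m^m$ maps $\pi$. By
induction on the level and the pigeonhole principle, $T$ has an upper part $T_0$
in which every node of level at least $2$ has three children and all nodes of
level $1$ have the same map $\pi$. Let $F_0$ be the set of kept vertices in
$T_0$, and let $Z$ be the set of $u\in F_0$ with $c(u)=0$.

\medskip\noindent\emph{Step 2: $\lev'$ and $\lev$ agree on $Z$.}
Set $g(t):=S'(\pi(0),\pi(0),t)$. For $W\subseteq Z$ let $D(W)$ be the level of
the lowest common ancestor of $W$ in $T'$. We observe:
\begin{quote}
If $W$ can be split into two nonempty parts such that $G(u,v)=\varepsilon$ for
all $u,v$ in different parts, then $g(D(W))=\varepsilon$.
\end{quote}
In fact, the children of the lowest common ancestor provide such a split with
the value $g(D(W))$, and a graph and its complement cannot both be disconnected.

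For a node $z$ of $T_0$ let $Z_z$ be the set of vertices of $Z$ below it. If $z$
has level $\ell\ge1$, then $g(D(Z_z))=\ell\bmod2$ by the observation. So along a
path in $T_0$ from level $1$ to the root the numbers $D(Z_z)\in[d]$ increase
strictly. Hence $D(Z_z)=\ell$ and $g(\ell)=\ell\bmod2$ for all $\ell\in[d]$. In
particular, our claim holds for pairs with $\lev(u,v)=1$.

Now let $y$ and $y'$ be distinct children of a node of level $\ell\ge2$. Then
$D(Z_y\cup Z_{y'})$ is $\ell-1$ or $\ell$, and by the observation it is $\ell$.
Thus $Z_y$ and $Z_{y'}$ lie below distinct nodes of $T'$ of level $\ell-1$ with
a common parent. So $\lev'(u,v)=\ell$ for $u\in Z_y$ and $v\in Z_{y'}$.

\medskip\noindent\emph{Step 3: $\lev'$ and $\lev$ agree on $F_0$.}
Let $v\in F_0\setminus Z$ and let $u\in Z$ be a sibling of $v$ in $T_0$. By
Step~2 and~\eqref{eq:ultra} it suffices to show that $s:=\lev'(u,v)$ equals $1$.
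Assume $s\ge2$ and set $\varepsilon:=S'(c'(v),\pi(0),s)$. For
$w\in Z\setminus\{u\}$ we have $G(v,w)=\lev(u,w)\bmod2$.

First choose $w\in Z$ with $\lev(u,w)=s-1$. Then $\lev'(v,w)=s$ by Step~2
and~\eqref{eq:ultra}, and so $\varepsilon=(s-1)\bmod2$. Next, as $T_0$ is
ternary, we can choose $w_1,w_2\in Z$ with
$\lev(u,w_1)=\lev(u,w_2)=\lev(w_1,w_2)=s$. In $T'$ the vertices $v,w_1,w_2$ lie
below one node of level $s$, and $w_1,w_2$ lie below distinct children of it.
Hence $\lev'(v,w_j)=s$ for some $j$, and so $\varepsilon=s\bmod2$. This is a
contradiction.

\medskip\noindent\emph{Step 4: the signature and the sorts.}
For all colors $i,j$ and all $\ell\in[d]$ there are distinct $v,w\in F_0$ with
$c(v)=i$, $c(w)=j$, and $\lev(v,w)=\ell$. By Step~3,
\[
S'(\pi(i),\pi(j),\ell)=S(i,j,\ell).
\]
As the maps $S(i,\cdot,\cdot)$ are pairwise distinct, $\pi$ is injective and
hence bijective. After renaming colors we may assume that $\pi$ is the identity
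and $S'=S$.

Let $u\in U$ and let $i$ be a color in its sort. By Step~3, the parts of $F_0$
below the three children of the root of $T_0$ lie below three distinct children
of the root of $T'$. So for one of these parts we have $\lev'(u,w)=d$ for all
its vertices $w$. This part contains a vertex $w$ of any given color $j$, and
therefore
\[
S(c'(u),j,d)=G(u,w)=S(i,j,d).
\]
By~\eqref{eq:rows} the color $c'(u)$ belongs to the sort of $u$. For distinct
$u,v\in U$ we conclude that
\[
H(u,v)=S\big(c'(u),c'(v),\lev'(u,v)\big)+[u\sim v]
=R\big(c'(u),c'(v),\lev'(u,v)\big).
\]
So deleting $F$ from $T'$ gives a sorted model of $H[U]$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

In this section we express the satisfiability of a set of clauses with $r^p$
variables by a scheme with $O(rp)$ colors. We fix $r\ge2$, $p\ge1$,
$m\ge3rp+8$, and $d\ge p+4$.

An \emph{address} is a word $a\in[r]^p$. We think of every address as a
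propositional variable. A \emph{clause} is a set $D\subseteq[r]^p\times\{0,1\}$.
An assignment $\sigma:[r]^p\to\{0,1\}$ \emph{satisfies} $D$ if
$(a,\sigma(a))\in D$ for some $a$.

The idea is as follows. Part of our graph forces the tree-model to contain the
tree of all addresses, and a color at each address gives the value of the
variable. For each clause there is a further part, which must be placed at one
address. This is possible only if the variable at that address satisfies the
clause.

\paragraph{The scheme.}
Let $\Lambda:=([p]\times[r])\cup\{(p+1,0),(p+1,1)\}$. For $i\in[p+1]$ we set
$\ell_i:=p+4-i$. Thus $d>\ell_1>\cdots>\ell_{p+1}=3$. We use the $3rp+7$ colors
\[
\sel_\lambda,\ \veto_\lambda\ \ (\lambda\in\Lambda),\qquad
\tg_{(i,j)}\ \ (i\in[p],\ j\in[r]),\qquad\var_0,\ \var_1,\qquad\hub,
\]
and add unused ones to get $m-1$ colors. The colors $\sel_\lambda$ form one
sort, and $\{\var_0,\var_1\}$ is a sort. Every other color forms a sort by
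itself. Up to symmetry, the signature $R$ has the value $1$ in exactly the
following cases.
\begin{enumerate}
\item[(R1)] $\var_t$ and $\tg_{(i,j)}$ at level $1$.
\item[(R2)] $\tg_{(i,j)}$ and $\tg_{(i,j')}$ with $j\ne j'$ at level $\ell_i$.
\item[(R3)] $\sel_\lambda$ and $\veto_{\lambda'}$ with $\lambda\ne\lambda'$ at
level $1$.
\item[(R4)] $\hub$ and $\sel_\lambda$ at level $2$.
\item[(R5)] $\hub$ and $\var_t$ at the levels $3,\ldots,\ell_1$.
\item[(R6)] $\sel_{(i,j)}$ and $\tg_{(i,j)}$ with $i\in[p]$ at level $\ell_i$.
\item[(R7)] $\sel_{(p+1,t)}$ and $\var_{1-t}$ at level $3$.
\end{enumerate}
Condition (i) of Definition~\ref{def:scheme} holds as $\ell_1<d$, and condition
(ii) holds by (R3) and (R7).

\paragraph{The sorted graph.}
For a set $\Phi$ of clauses we define a sorted graph $H(\Phi)$. For every
address $a$ it has a \emph{cluster}. The cluster consists of a vertex $v_a$ of
sort $\{\var_0,\var_1\}$ and of neighbors $u_{a,1},\ldots,u_{a,p}$ of $v_a$,
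where $u_{a,i}$ has sort $\{\tg_{(i,a_i)}\}$. If $i$ is the first position at
which $a$ and $a'$ differ, we join $u_{a,i}$ and $u_{a',i}$.

For every $D\in\Phi$ the graph has a \emph{piece} $P_D$. It contains a vertex
$h_D$ of sort $\{\hub\}$, which is adjacent to all $v_a$. We consider the
following subsets of $\Lambda$, which we call the \emph{lists} of $D$:
\begin{align*}
L_i&:=\{(i,j)\mid j\in[r]\}&&\text{for $i\in[p]$},\\
L_a&:=\{(i,j)\mid i\in[p],\ j\in[r],\ j\ne a_i\}\cup\{(p+1,t)\mid(a,t)\in D\}
&&\text{for $a\in[r]^p$.}
\end{align*}
For each list $L$ the piece contains a \emph{selector}. This is a neighbor of
$h_D$ of sort $\{\sel_\lambda\mid\lambda\in\Lambda\}$. For every
$\lambda\in\Lambda\setminus L$ the selector has a new pendant neighbor of sort
$\{\veto_\lambda\}$, which also belongs to $P_D$. There are no further vertices
or edges. Note that $H(\Phi)-P_D=H(\Phi\setminus\{D\})$.

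\begin{lem}\label{lem:sat}
$H(\Phi)$ has a sorted model if and only if $\Phi$ is satisfiable.
\end{lem}

\begin{proof}
Assume first that we have a sorted model. Define $\sigma(a)$ to be the $t$ such
that $v_a$ has color $\var_t$. The edges inside clusters can only come from
(R1), and the edges between clusters only from (R2). So
$\lev(v_a,u_{a,i})=1$, and by~\eqref{eq:ultra},
\begin{equation}\label{eq:addr}
\lev(v_a,v_{a'})=\ell_i\quad\text{if $i$ is the first position at which $a$ and $a'$ differ.}
\end{equation}

Let $D\in\Phi$ and set $e(a):=\lev(h_D,v_a)$. By (R5) we have
$3\le e(a)\le\ell_1$. By (R4) every selector $s$ of $P_D$ satisfies
$\lev(h_D,s)=2$. Hence $\lev(s,w)=e(a)$ for all $w$ in the cluster of $a$. By
(R3), the selector for a list $L$ has a color $\sel_\lambda$ with
$\lambda\in L$. No selector is adjacent to a vertex $u_{a,i}$, so (R6) yields:
\begin{equation}\label{eq:noedge}
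\text{if a selector of $P_D$ has color $\sel_{(i,j)}$ with $i\in[p]$, then
$e(a')\ne\ell_i$ whenever $a'_i=j$.}
\end{equation}

Choose $a$ such that $e(a)$ is minimal. We claim that $e(a)=3$. Otherwise
$e(a)=\ell_i$ for some $i\in[p]$. The selector for $L_i$ has a color
$\sel_{(i,j)}$. Let $a'$ be obtained from $a$ by setting the $i$th letter to
$j$. Then $e(a')\le\ell_i$ by~\eqref{eq:addr}, and so $e(a')=\ell_i$ by
minimality. This contradicts~\eqref{eq:noedge}.

Now consider the selector for $L_a$. Assume that its color is $\sel_{(i,j)}$
with $i\in[p]$; then $j\ne a_i$. Again let $a'$ be obtained from $a$ by setting
the $i$th letter to $j$. Then $\lev(v_a,v_{a'})=\ell_i>3=e(a)$ and hence
$e(a')=\ell_i$, contradicting~\eqref{eq:noedge}. So its color is
$\sel_{(p+1,t)}$ for some $t$ with $(a,t)\in D$. The selector is not adjacent to
$v_a$, and their lowest common ancestor has level $3$. By (R7) we get
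$\sigma(a)=t$. Thus $\sigma$ satisfies $D$.

\medskip
Conversely, let $\sigma$ satisfy $\Phi$. We start with a path from the root to a
node of level $\ell_1$. Below this node we put the tree of all words over $[r]$
of length at most $p$, a word of length $i-1$ having level $\ell_i$. So the
addresses are the nodes of level $3$. We give every address $a$ a new child.
This child has a single child, whose children are the vertices of the cluster of
$a$. We color $v_a$ by $\var_{\sigma(a)}$.

For $D\in\Phi$ choose $a$ with $(a,\sigma(a))\in D$. We give $a$ a further new
child and put $P_D$ below it. There the vertex $h_D$ gets a node of level $1$ of
its own, and so does each selector together with its pendant neighbors. The set
\[
\{(1,a_1),\ldots,(p,a_p),(p+1,\sigma(a))\}
\]
meets every list of $D$. This is clear for the lists $L_i$. For $L_{a'}$ with
$a'\ne a$ take a position at which $a$ and $a'$ differ, and for $L_a$ use
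$(a,\sigma(a))\in D$. We color the selector for a list $L$ by $\sel_\lambda$,
where $\lambda$ belongs to this set and to $L$. The colors of all other vertices
are determined by their sorts.

The rules (R1) and (R2) produce exactly the edges inside and between clusters.
The rules (R3) and (R4) produce exactly the edges inside pieces, and (R5) joins
every $h_D$ to every $v_{a'}$. It remains to see that (R6) and (R7) produce no
edge. Let $s$ be a selector placed below the address $a$. If $s$ has color
$\sel_{(i,a_i)}$ and $\lev(s,u_{a',i})=\ell_i$, then $a'_i\ne a_i$, so (R6) does
not apply. If $s$ has color $\sel_{(p+1,\sigma(a))}$ and $\lev(s,v_{a'})=3$,
then $a'=a$ and $v_{a'}$ has color $\var_{\sigma(a)}$, so (R7) does not apply.
Hence we have a sorted model of $H(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For every assignment $\sigma$ let $D_\sigma:=\{(a,1-\sigma(a))\mid a\in[r]^p\}$.
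This clause is satisfied by all assignments except $\sigma$. So the set $\Phi$
of these $2^{r^p}$ clauses is unsatisfiable, while each
$\Phi\setminus\{D_\sigma\}$ is satisfiable. Let $G$ be the graph that
Proposition~\ref{pro:frame} provides for $H(\Phi)$. By Lemma~\ref{lem:sat},
\[
G\notin\TM_m(d)\qquad\text{and}\qquad G-P_{D_\sigma}\in\TM_m(d)\quad\text{for every $\sigma$.}
\]
Hence $G$ contains a minimal forbidden induced subgraph for $\TM_m(d)$, and this
subgraph meets each of the $2^{r^p}$ pairwise disjoint pieces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bounds in (a) and (b) are instances of Theorem~\ref{thm:upper}. For
the lower bound in (a) we apply Theorem~\ref{thm:lower} with $r:=2$ and
$p:=\lfloor(k-8)/6\rfloor$. For (b) we take $p:=d-4$ and
$r:=\lfloor(m-8)/(3p)\rfloor$.

In (c) we have $d\le m<B$ and $(1+3m/d)^d\le B^3$, which gives
$f(m,d)\le2^{6B^7}\le2^{B^8}$. For the lower bound let
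\[
p:=\min\big\{d-4,\ \lfloor(m-8)/6\rfloor\big\}\ge1\qquad\text{and}\qquad
r:=\lfloor(m-8)/(3p)\rfloor\ge2 .
\]
If $p=d-4$, then $d\le5p$ and $1+m/d\le1+m/p\le3r+12\le r^5$, so
$B\le r^{25p}$. Otherwise $m\le19p$, and $B\le e^m\le2^{28p}\le r^{28p}$. In
both cases $r^p\ge B^{1/28}$, and Theorem~\ref{thm:lower} applies.
\end{proof}

Recall that the Exponential Time Hypothesis~\cite{ip} implies that
\textsc{3-Sat} with $q$ variables cannot be solved in time $2^{o(q)}$.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $\Phi$ be an instance of \textsc{3-Sat} with $q$ variables and, without loss
of generality, $O(q^3)$ clauses. If $r^p\ge q$, we can view the variables as
addresses. By Lemma~\ref{lem:sat} and Proposition~\ref{pro:frame} we obtain a
graph $G$ such that $G\in\TM_m(d)$ if and only if $\Phi$ is satisfiable. The
size of $G$ and the time needed to construct it are bounded by
$2^{O(dm\log m)}\cdot q^{O(1)}$.

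For the first claim we take $r:=2$, $p:=\lceil\log_2q\rceil$, and
$m:=d:=k:=6p+8$. For the second one we take $p:=d-4\ge2$,
$r:=\lceil q^{1/p}\rceil$, and $m:=3rp+8$. In both cases $G$ is constructed in
time $2^{o(q)}$. Furthermore, $2^{o(k)}=q^{o(1)}$ in the first case and
$m^{d-4}=O(q)$ in the second. So an algorithm as in the statement would solve
\textsc{3-Sat} in time $2^{o(q)}$.
\end{proof}

\begin{rem}
Our bounds do not determine the constant in the top exponent: they place
$\log_2\log_2f(k,k)$ between $k/6-3$ and $(2+o(1))k$. For SC-depth we do not
know whether the doubly exponential bound of Remark~\ref{rem:sc} is attained,
since Proposition~\ref{pro:frame} depends on the freedom to choose the
signature.
\end{rem}

\end{document}
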